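\documentclass[3p]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Bb}{\mathcal{B}_b}
\newcommand{\V}{\mathcal{V}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rem}{Remark}

\title{Mild Kolmogorov equations for semilinear SDEs with isotropic stable noise via the ordinary chain rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Bondi identifies the transition semigroup of a semilinear SDE, driven by an isotropic $2\alpha$--stable process with $\alpha\in(\frac12,1)$, with the unique mild solution of the Kolmogorov backward equation. A short and self--contained proof is given. The solution of the SDE is joined to the Ornstein--Uhlenbeck process by a random curve which is Lipschitz continuous, although both processes jump. The ordinary chain rule along this curve gives a Duhamel formula, and two applications of that formula give the theorem. Neither stochastic calculus nor generators nor derivatives of the flow are needed. The nonlinearity, originally of class $C^3_b$ in space, is never differentiated, and the identification holds for every solution of the SDE with a bounded Borel nonlinearity. The convergence of the associated iteration scheme and the formula for its terms are also recovered.
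\end{abstract}
\maketitle

\section{Introduction}

The object of this note is the semilinear stochastic differential equation (SDE) in $\R^N$
\begin{equation}\label{sde}
dX_t=\big(AX_t+B_0(t,X_t)\big)\,dt+\sqrt Q\,dW_{L_t},\quad t\in[s,T],\qquad X_s=x.
\end{equation}
The process $W$ is an $N$--dimensional Brownian motion and $L$ is an independent $\alpha$--stable subordinator, with $\alpha\in(\frac12,1)$. The matrices $A$ and $Q$ are diagonal, the first negative definite and the second positive definite, and the vector field $B_0$ is bounded.

Choose a continuous $f\colon[0,T]\to\R^N$ and put $B=B_0-f$. Replacing $B_0$ by $f$ in \eqref{sde} gives an Ornstein--Uhlenbeck (OU) process, whose transition operators we call $R_{s,t}$. For a final time $t\in(0,T]$ and a bounded Borel function $\phi$, the \emph{mild Kolmogorov backward equation} is
\begin{equation}\label{mild}
u_s(x)=R_{s,t}\phi(x)+\int_s^tR_{s,r}\big(\langle B(r,\cdot),\nabla u_r\rangle\big)(x)\,dr,\qquad s\in[0,t],\ x\in\R^N.
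\end{equation}
Bondi \cite[Theorem 3]{Bo} proved that, for $B_0\in C_b^{0,3}([0,T]\times\R^N;\R^N)$, the transition semigroup $P_{s,t}\phi(x)$ of \eqref{sde} is the only solution of \eqref{mild} in a weighted $C^1$ class. This is the basis of his method for computing probabilities in high dimension, which extends the Gaussian one of Flandoli, Luo and Ricci \cite{FLR1,FLR2}.

The proof in \cite{Bo} first establishes the regularity of $P_{s,t}\phi$ and then derives \eqref{mild}. It uses a sharp stochastic flow and three of its derivatives, the forward and backward It\^o formulae with jumps, both pointwise Kolmogorov equations, and the Bismut--Elworthy--Li formula of \cite{Zh}. We need none of these, because we differentiate only the explicit operators $R_{s,t}$.

The argument rests on one observation. Follow \eqref{sde} up to time $r$, continue with the OU dynamics and the same noise up to time $t$, and record the final position. The contribution of the noise to this position does not depend on $r$. The position is therefore a Lipschitz function of $r$, and elementary calculus applies to it. The pieces of the argument have well--known ancestors, which are discussed after the statement of Theorem~\ref{main}.

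Section~\ref{pre} proves the gradient estimate for $R_{s,t}$ and solves \eqref{mild} by a Neumann series. Section~\ref{semi} proves Bondi's theorem, under weaker assumptions on $B_0$. These two sections contain the whole proof. Section~\ref{iter} is a complement on the iteration scheme.

\medskip
\noindent\textbf{Notation:} $\Bb$ is the space of bounded Borel functions $\R^N\to\R$, and $C^1_b$ consists of the bounded $C^1$ functions with bounded gradient. We write $|\cdot|$ for the Euclidean and operator norms and $\norm{\cdot}_\infty$ for the supremum norm. We set $\gamma=1/(2\alpha)$ and $\delta=1-\gamma$; both lie in $(0,1)$. For $a,\tau>0$ let $g_a(\tau)=\tau^{a-1}/\Gamma(a)$. Thus $g_1=1$, $g_\delta(\tau)=\tau^{-\gamma}/\Gamma(\delta)$, and Euler's Beta integral reads
\begin{equation}\label{beta}
\int_s^tg_a(r-s)\,g_{a'}(t-r)\,dr=g_{a+a'}(t-s),\qquad a,a'>0.
\end{equation}
Results of \cite{Bo} are numbered as in its arXiv version of October 2022.

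\section{Preliminaries and solution of the mild equation}\label{pre}

Let $c>0$ be the constant such that $\E[e^{-\eta L_\tau}]=e^{-c\tau\eta^\alpha}$ for $\eta,\tau\ge0$. For $0\le s\le t\le T$ define
\[
F_{s,t}=\int_s^te^{(t-r)A}f(r)\,dr,\qquad G_{s,t}=\int_{(s,t]}e^{(t-r)A}\sqrt Q\,dW_{L_r},\qquad I_{s,t}=\int_{(s,t]}e^{2(t-r)A}Q\,dL_r .
\]
The integrand of $G_{s,t}$ is smooth and deterministic. Summation by parts shows that its Riemann sums converge for every c\`adl\`ag path of $W_L$, so $G_{s,t}$ is defined path by path and is jointly measurable in $(s,t,\omega)$. Given $L$, the sums are centred Gaussian vectors, and their covariances are Riemann sums for $I_{s,t}$. Hence, \emph{conditionally on $L$, the vector $G_{s,t}$ has law $\mathcal N(0,I_{s,t})$, and such vectors are independent over disjoint intervals.}

By variation of constants, the OU process and its transition operators are
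\[
Z^{s,x}_t=e^{(t-s)A}x+F_{s,t}+G_{s,t},\qquad R_{s,t}\phi(x)=\E[\phi(Z_t^{s,x})].
\]
Splitting the integrals at $r\in[s,t]$ gives $Z_t^{r,Z_r^{s,x}}=Z_t^{s,x}$ path by path. If $(r,y)\mapsto k_r(y)$ is Borel and each $k_r$ is bounded, then $R_{s,r}k_r(x)$ is Borel in $(s,r,x)$ by Fubini's theorem. Gradients in $x$ of Borel functions are Borel, as limits of difference quotients. These two facts settle all measurability questions below.

The next lemma is known (see \cite{Bo0} and \cite[Section 2]{Bo}; the idea of conditioning on $L$ is also used in \cite{Zh}). We include its proof.

\begin{lemma}\label{ou}
Let $0\le s<t\le T$ and $\phi\in\Bb$. Then $I_{s,t}$ is a.s.\ invertible, $R_{s,t}\phi\in C_b^1$, and, with $\xi_{s,t}=I_{s,t}^{-1/2}G_{s,t}$,
\begin{equation}\label{grad}
\langle\nabla R_{s,t}\phi(x),h\rangle=\E\Big[\phi(Z_t^{s,x})\,\big\langle I_{s,t}^{-1/2}e^{(t-s)A}h,\xi_{s,t}\big\rangle\Big],\qquad x,h\in\R^N.
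\end{equation}
For a constant $\kappa$ depending only on $\alpha$, $c$ and $|Q^{-1/2}|$,
\begin{equation}\label{est}
\E\Big|\big\langle I_{s,t}^{-1/2}e^{(t-s)A}h,\xi_{s,t}\big\rangle\Big|\le\kappa|h|\,g_\delta(t-s),\qquad\text{hence}\qquad\norm{\nabla R_{s,t}\phi}_\infty\le\kappa\norm{\phi}_\infty\,g_\delta(t-s).
\end{equation}
Moreover, $s\mapsto R_{s,t}\phi(x)$ is continuous on $[0,t)$ for every $x$.
\end{lemma}

\begin{proof}
From $y^{-1/2}=\pi^{-1/2}\int_0^\infty\eta^{-1/2}e^{-\eta y}d\eta$ we get
\[
\E\big[(L_t-L_s)^{-1/2}\big]=\pi^{-1/2}\int_0^\infty\eta^{-1/2}e^{-c(t-s)\eta^\alpha}d\eta=2\pi^{-1/2}\,\Gamma(1+\gamma)\,c^{-\gamma}(t-s)^{-\gamma}.
\]
In particular $L_t>L_s$ a.s. Comparing diagonal entries, $I_{s,t}\ge(L_t-L_s)e^{2(t-s)A}Q$, and so
\begin{equation}\label{weight}
\big|I_{s,t}^{-1/2}e^{(t-s)A}\big|\le|Q^{-1/2}|\,(L_t-L_s)^{-1/2}.
\end{equation}
Given $L$, the vector $\xi_{s,t}$ is standard normal. The first bound in \eqref{est} follows, with $\kappa=2\pi^{-1/2}\Gamma(1+\gamma)\Gamma(\delta)c^{-\gamma}|Q^{-1/2}|$.

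For $m\in\R^N$, $J$ positive definite and $\xi$ standard normal, put $\Phi(m,J)=\E[\phi(m+J^{1/2}\xi)]$. Differentiating the Gaussian density shows that $\Phi$ is $C^1$ in $(m,J)$, with
\[
\langle\nabla_m\Phi(m,J),h\rangle=\E\big[\phi(m+J^{1/2}\xi)\langle J^{-1/2}h,\xi\rangle\big].
\]
Conditioning on $L$, we have $R_{s,t}\phi(x)=\E[\Phi(e^{(t-s)A}x+F_{s,t},I_{s,t})]$. The $x$--gradient of the integrand is continuous in $x$ and is bounded by $\norm{\phi}_\infty$ times the integrable variable in \eqref{weight}. Dominated convergence gives $R_{s,t}\phi\in C^1_b$ and \eqref{grad}. Finally, $L$ has a.s.\ no jump at a given $s_0<t$, so $I_{s,t}\to I_{s_0,t}$ a.s.\ as $s\to s_0$. Since $\Phi$ is bounded and continuous, $R_{s,t}\phi(x)\to R_{s_0,t}\phi(x)$.
\end{proof}

Fix $t\in(0,T]$. Let $\Lambda$ be the Banach space of Borel functions $w_s(x)$ on $[0,t)\times\R^N$ which are continuous in $s$ for each $x$, belong to $C_b^1$ for each $s$, and satisfy
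\[
\norm{w}_\Lambda=\sup_{0\le s<t}(t-s)^\gamma\big(\norm{w_s}_\infty+\norm{\nabla w_s}_\infty\big)<\infty .
\]
After the time reversal $s\mapsto t-s$, this is the space $\Lambda_1^\gamma(0,t]$ of \cite{Bo}, with an equivalent norm. At $s=t$, equation \eqref{mild} only prescribes $u_t=\phi$. On $[0,t)$ it reads $u=v^0+\V u$, where
\[
v^0_s=R_{s,t}\phi,\qquad(\V w)_s=\int_s^tR_{s,r}\big(\langle B(r,\cdot),\nabla w_r\rangle\big)\,dr .
\]
The following result corresponds to \cite[Theorem 1]{Bo}. We prove it with the Gamma--function bounds used in \cite[Section 2.4]{FLR1} for Gaussian noise.

\begin{theorem}\label{wp}
Let $B$ be Borel with $b=\sup|B|<\infty$, and let $\phi\in\Bb$. Then \eqref{mild} has exactly one solution in $\Lambda$, namely $u=\sum_{n\ge0}\V^nv^0$.
\end{theorem}

\begin{proof}
Suppose that $w\in\Lambda$ and $\norm{\nabla w_r}_\infty\le Mg_a(t-r)$ for some $a\ge\delta$ and all $r<t$. Set $k_r=\langle B(r,\cdot),\nabla w_r\rangle$, so that $\norm{k_r}_\infty\le bMg_a(t-r)$. By \eqref{est} and \eqref{beta} we may differentiate under the integral sign. Thus $(\V w)_s\in C^1_b$, and
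\begin{gather}
\nabla(\V w)_s=\int_s^t\nabla R_{s,r}k_r\,dr,\label{diff}\\
\norm{(\V w)_s}_\infty\le bMg_{a+1}(t-s),\qquad\norm{\nabla(\V w)_s}_\infty\le\kappa bMg_{a+\delta}(t-s).\notag
\end{gather}
The integrand of $(\V w)_s(x)=\int_0^t1_{\{s<r\}}R_{s,r}k_r(x)\,dr$ is continuous in $s$ except at $s=r$, and is dominated by $bMg_a(t-r)$. So $(\V w)_s(x)$ is continuous in $s$, and $\V w\in\Lambda$.

Any $w\in\Lambda$ satisfies the assumption with $a=\delta$ and $M=\Gamma(\delta)\norm{w}_\Lambda$. By induction, for $n\ge1$,
\begin{equation}\label{powers}
\norm{(\V^nw)_s}_\infty\le Mb(\kappa b)^{n-1}g_{n\delta+1}(t-s),\qquad\norm{\nabla(\V^nw)_s}_\infty\le M(\kappa b)^ng_{(n+1)\delta}(t-s).
\end{equation}
The operator norm of $\V^n$ on $\Lambda$ is therefore at most
\[
\Gamma(\delta)\,b(\kappa b)^{n-1}t^{n\delta}\Big(\frac{t^\gamma}{\Gamma(n\delta+1)}+\frac{\kappa}{\Gamma((n+1)\delta)}\Big),
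\]
which is summable in $n$. Hence $\mathrm{Id}-\V$ is invertible, with inverse $\sum_{n\ge0}\V^n$. It remains to note that $v^0\in\Lambda$ by Lemma~\ref{ou}.
\end{proof}

\section{The transition semigroup of the semilinear equation}\label{semi}

A \emph{solution from $(s,x)$} is a c\`adl\`ag process $(X_r)_{r\in[s,T]}$ which a.s.\ satisfies \eqref{sde} in integral form, and such that each $X_r$ is independent of $(W_{L_q}-W_{L_r})_{q\ge r}$. The independence holds for any solution, strong or weak, adapted to a filtration in which $W_L$ is a L\'evy process. If $B_0$ is Lipschitz in $x$, uniformly in time, Picard iteration along each path of the noise gives a unique solution $X^{s,x}$, and it is adapted to the noise. In that case we write $P_{s,t}\phi(x)=\E[\phi(X_t^{s,x})]$.

\begin{theorem}\label{main}
Let $\alpha\in(\frac12,1)$, let $B_0$ be bounded and Borel, let $f\in C([0,T];\R^N)$ and put $B=B_0-f$. Given $t\in(0,T]$ and $\phi\in\Bb$, let $u$ be the unique solution of \eqref{mild} in $\Lambda$. Then, for all $s\in[0,t]$, $x\in\R^N$ and every solution $X$ from $(s,x)$,
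\[
\E[\phi(X_t)]=u_s(x).
\]
In particular, if $B_0\in C_b^{0,3}([0,T]\times\R^N;\R^N)$, or merely if $B_0$ is bounded, Borel and uniformly Lipschitz in $x$, then $(s,x)\mapsto P_{s,t}\phi(x)$ belongs to $\Lambda$ and is the unique solution of \eqref{mild} in that space.
\end{theorem}

The last sentence contains \cite[Theorem 3]{Bo}. For cylindrical stable noise and time--independent drift, see \cite[Section 5.3]{PZ}.

The proof goes through the Duhamel formula \eqref{duh} below, which is of a familiar kind. For stable processes with drift it underlies the perturbation series of \cite{BJ}. Its resolvent form is used to prove weak uniqueness in \cite{CW,Jin}, and our final step is a time--dependent variant of that perturbation argument. Further versions appear in \cite{FJM} and, for kinetic equations, in \cite{BGNW}. Those works treat other linear parts and also allow unbounded drifts. In \cite{CW,BGNW} the formula comes from It\^o calculus, and in \cite{FJM} from Euler schemes and heat kernel bounds.

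To obtain \eqref{duh} by It\^o's formula one would first show that $R_{r,q}\psi$ is differentiable in $r$ and solves a nonlocal backward equation with the unbounded coefficient $Ax$. One would then handle the jump martingale. We avoid both steps by using the Alekseev--Gr\"obner interpolation from the theory of ordinary differential equations; see \cite{HHJM} for this formula, its extension to Brownian SDEs and its link with weak error expansions. Switching off the nonlinearity after an intermediate time is also the device of \cite{DR}. Our contribution is the observation that this interpolation and Section~\ref{pre} suffice for the whole theorem.

For $r<q$ and $\psi\in\Bb$ we write
\[
K_{r,q}\psi=\langle B(r,\cdot),\nabla R_{r,q}\psi\rangle,\qquad\text{so that}\qquad\norm{K_{r,q}\psi}_\infty\le\kappa b\norm{\psi}_\infty\,g_\delta(q-r).
\]

\begin{lemma}\label{key}
Let $X$ be a solution from $(s,x)$. For all $q\in(s,T]$ and $\psi\in\Bb$,
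\begin{equation}\label{duh}
\E[\psi(X_q)]=R_{s,q}\psi(x)+\int_s^q\E\big[K_{r,q}\psi(X_r)\big]\,dr .
\end{equation}
\end{lemma}

\begin{proof}
The noise cancels in $D_r=X_r-Z_r^{s,x}$, which solves $D_r=\int_s^r(AD_p+B(p,X_p))\,dp$. Hence $D_r=\int_s^re^{(r-p)A}B(p,X_p)\,dp$. For $r\in[s,q]$ define $Y_r=Z_q^{r,X_r}$. The map $y\mapsto Z_q^{r,y}$ is affine with linear part $e^{(q-r)A}$, and it sends $Z_r^{s,x}$ to $Z_q^{s,x}$. Therefore
\[
Y_r=Z_q^{s,x}+e^{(q-r)A}D_r=Z_q^{s,x}+\int_s^re^{(q-p)A}B(p,X_p)\,dp .
\]
So $Y$ is a Lipschitz curve from $Y_s=Z_q^{s,x}$ to $Y_q=X_q$. If $\psi\in C_b^1$, the chain rule gives
\begin{equation}\label{chain}
\psi(X_q)-\psi(Z_q^{s,x})=\int_s^q\big\langle\nabla\psi(Y_r),e^{(q-r)A}B(r,X_r)\big\rangle\,dr .
\end{equation}
For fixed $r$ we have $Y_r=e^{(q-r)A}X_r+F_{r,q}+G_{r,q}$, with $G_{r,q}$ independent of $X_r$. Differentiating the definition of $R_{r,q}\psi$ gives
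\[
K_{r,q}\psi(y)=\E\big\langle\nabla\psi(e^{(q-r)A}y+F_{r,q}+G_{r,q}),\,e^{(q-r)A}B(r,y)\big\rangle .
\]
Thus the bounded integrand in \eqref{chain} has expectation $\E[K_{r,q}\psi(X_r)]$, and \eqref{duh} holds for $\psi\in C_b^1$.

If $\psi_n\to\psi$ pointwise and $\sup_n\norm{\psi_n}_\infty<\infty$, then $K_{r,q}\psi_n\to K_{r,q}\psi$ pointwise by \eqref{grad}. The convergence is dominated by a multiple of the integrable function $g_\delta(q-r)$. The functions in $\Bb$ that satisfy \eqref{duh} thus form a vector space closed under bounded pointwise limits. This space contains the algebra $C_b^1$, which includes the constants and generates the Borel $\sigma$--field. By the functional monotone class theorem it is all of $\Bb$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The case $s=t$ is trivial, so let $s<t$. Put $k_q=\langle B(q,\cdot),\nabla u_q\rangle$. Since $u\in\Lambda$, we have $\norm{k_q}_\infty\le Cg_\delta(t-q)$ for some $C$. Take the gradient of \eqref{mild}, using \eqref{diff}, and then the scalar product with $B$. This gives
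\begin{equation}\label{volt}
k_r=K_{r,t}\phi+\int_r^tK_{r,q}k_q\,dq,\qquad r<t.
\end{equation}
Apply Lemma~\ref{key} to $\phi$ at time $t$, and to $k_q$ at each time $q\in(s,t)$. Integrate the second identity in $q$ and add it to the first:
\begin{align*}
\E[\phi(X_t)]+\int_s^t\E[k_q(X_q)]\,dq
&=R_{s,t}\phi(x)+\int_s^tR_{s,q}k_q(x)\,dq\\
&\qquad+\int_s^t\E\Big[K_{r,t}\phi(X_r)+\int_r^tK_{r,q}k_q(X_r)\,dq\Big]dr\\
&=u_s(x)+\int_s^t\E[k_r(X_r)]\,dr .
\end{align*}
Fubini's theorem applies because $g_\delta(q-r)g_\delta(t-q)$ is integrable over $\{s<r<q<t\}$, by \eqref{beta}. The second equality is \eqref{mild} together with \eqref{volt}. The same finite integral appears on both sides, and cancelling it leaves $\E[\phi(X_t)]=u_s(x)$.

If $B_0$ is uniformly Lipschitz in $x$, this applies to $X^{s,x}$ for every $(s,x)$. Hence $P_{s,t}\phi=u_s$, and Theorem~\ref{wp} gives the last assertion.
\end{proof}

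\begin{rem}
The regularity of $P_{s,t}\phi$ is here a consequence of the theorem. Indeed, \eqref{powers} with $w=v^0$ and $M=\kappa\norm{\phi}_\infty$ yields
\[
\norm{\nabla P_{s,t}\phi}_\infty\le\kappa\norm{\phi}_\infty\sum_{n\ge0}(\kappa b)^ng_{(n+1)\delta}(t-s),
\]
a bound in which no derivative of $B_0$ appears. When $B_0$ is only bounded and Borel, Theorem~\ref{main} determines the law of $X_t$ for every solution, but it does not assert that a solution exists.
\end{rem}

\section{The terms of the iteration scheme}\label{iter}

The iterates of \cite[Section 4]{Bo} are $v^n=\V^nv^0$. By \eqref{powers},
\[
\norm{v_s^n}_\infty\le\norm{\phi}_\infty\frac{(\kappa b)^n(t-s)^{n\delta}}{\Gamma(n\delta+1)},\qquad\norm{\nabla v^n_s}_\infty\le\kappa\norm{\phi}_\infty\frac{(\kappa b)^n(t-s)^{n\delta-\gamma}}{\Gamma((n+1)\delta)} .
\]
So $\sum_nv^n$ converges to $u$ uniformly, and the gradients converge uniformly for $s\le t_0<t$. This is \cite[Theorem 12]{Bo}. The operators $K_{r,q}$ also lead to a short derivation of the explicit formula for $v^n$.

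Fix $n\ge1$, $x\in\R^N$ and $s<s_1<\dots<s_n<s_{n+1}=t$. Let $U_1,(J_1,\xi_1),\dots,(J_n,\xi_n)$ be independent, with $U_1$ distributed as $Z_{s_1}^{s,x}$ and $(J_i,\xi_i)$ distributed as $(I_{s_i,s_{i+1}},\xi_{s_i,s_{i+1}})$. Define
\[
S_i=e^{(s_{i+1}-s_i)A},\qquad U_{i+1}=S_iU_i+F_{s_i,s_{i+1}}+J_i^{1/2}\xi_i,\qquad i=1,\dots,n.
\]

\begin{corollary}\label{terms}
With this notation,
\[
v_s^n(x)=\int_{s<s_1<\dots<s_n<t}\E\Big[\phi(U_{n+1})\prod_{i=1}^n\big\langle J_i^{-1/2}S_iB(s_i,U_i),\xi_i\big\rangle\Big]\,ds_1\cdots ds_n .
\]
\end{corollary}

\begin{proof}
By \eqref{grad}, for $\psi\in\Bb$,
\begin{equation}\label{step}
K_{s_i,s_{i+1}}\psi(y)=\E\Big[\psi\big(S_iy+F_{s_i,s_{i+1}}+J_i^{1/2}\xi_i\big)\big\langle J_i^{-1/2}S_iB(s_i,y),\xi_i\big\rangle\Big].
\end{equation}
By \eqref{est}, the scalar product in \eqref{step} has $L^1$ norm at most $\kappa b\,g_\delta(s_{i+1}-s_i)$, uniformly in $y$. Together with \eqref{beta}, this justifies each use of Fubini's theorem below.

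Put $k_r^j=\langle B(r,\cdot),\nabla v_r^j\rangle$. Then $k^0_r=K_{r,t}\phi$, and \eqref{diff} gives $k_r^{j+1}=\int_r^tK_{r,q}k_q^j\,dq$. Since $v_s^n=\int_s^tR_{s,r}k_r^{n-1}dr$, we obtain
\[
v_s^n(x)=\int_{s<s_1<\dots<s_n<t}R_{s,s_1}K_{s_1,s_2}\cdots K_{s_n,t}\phi(x)\,ds_1\cdots ds_n .
\]
In the expectation of the statement, integrate out $(J_n,\xi_n),\dots,(J_1,\xi_1)$ in this order using \eqref{step}, and then $U_1$. The result is the integrand just displayed.
\end{proof}

\begin{rem}
Let $s_0=s$. Conditionally on $L$, the vectors $\xi_{s_i,s_{i+1}}$, $0\le i\le n$, are independent and standard normal, so as a family they are independent of $L$. We may therefore take $U_1=Z_{s_1}^{s,x}$ and $\xi_i=\xi_{s_i,s_{i+1}}$, and choose the $J_i$ in either of two ways.

If $J_1,\dots,J_n$ are computed from $n$ further independent copies of $L$, solving the recursion for $U_i$ gives the formulae of \cite[Lemma 14 and Theorem 17]{Bo}.

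If instead $J_i=I_{s_i,s_{i+1}}$ is computed from $L$ itself, the required independence still holds, because $L$ has independent increments. Then $U_i=Z_{s_i}^{s,x}$, and the formula involves a single path of $(L,Z^{s,x})$, like the Gaussian formula of \cite{FLR1}.
\end{rem}

\end{document}
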